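\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Stable blowup without symmetry for a family of nonlocal transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Okamoto--Sakajo--Wunsch model with small advection parameter $a<0$, we find a self-similar singularity that attracts an open subset of $H^1(\RR)$. No symmetry, weight or vanishing condition is imposed on the data. The profile is smooth and strictly positive, and it is not a perturbation of the profile for $a=0$. It collapses on the scale $(T-t)^c$, where $c-1=\exp(-(\log 2-\frac12+o(1))/|a|)$. As a consequence, the analogue of the $C^{1/2}$ conjecture for these equations fails on an open set of smooth data.
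\end{abstract}

\section{Introduction}
The vorticity of an ideal fluid in three dimensions obeys
\[
\pd_t\omega+u\cdot\nabla\omega=\omega\cdot\nabla u,\qquad u=\nabla\times(-\Delta)^{-1}\omega .
\]
It is carried by the velocity, it is stretched by the velocity gradient, and it determines both nonlocally. Singular solutions have now been obtained in several settings, for instance in \cite{E,CH,OAI}. These are built inside a symmetry class or from specially arranged data. One would like to know which singularities survive an \emph{arbitrary} small perturbation.

We study this question for the model of Okamoto, Sakajo and Wunsch \cite{OSW}:
\begin{equation}\label{OSW}
\pd_t\omega+a\,u\,\pd_x\omega=\omega\,\pd_xu,\qquad u=\int_0^xH\omega,\qquad H\omega(x)=\frac1\pi PV\!\int_\RR\frac{\omega(y)}{x-y}\,dy .
\end{equation}
The values $a=0$, $1$ and $-1$ give the equations of Constantin--Lax--Majda \cite{CLM}, De Gregorio \cite{DG} and C\'ordoba--C\'ordoba--Fontelos \cite{CCF}. (The parameter in \cite{EGM} is twice ours.) A self-similar solution $\omega=(T-t)^{-1}\Omega(x/(T-t)^c)$ corresponds to a solution of
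\begin{equation}\label{profile}
\Omega+\Big(cy+a\int_0^yH\Omega\Big)\Omega'=\Omega\,H\Omega .
\end{equation}
The equation has two scaling symmetries, so dimensional analysis does not determine $c$.

Castro and C\'ordoba \cite{CC} proved blowup for $a<0$. Elgindi and Jeong \cite{EJ} continued the explicit odd profile for $a=0$ to small $|a|$. Elgindi, Ghoul and Masmoudi \cite{EGM} and Chen, Hou and Huang \cite{CHH} showed that this profile is stable under odd perturbations. Stability in the odd class is also known near $a=\frac12$ \cite{Chen}, at $a=1$ \cite{CHH} and near $a=\frac32$ \cite{HQS}. Huang, Qin, Wang and Wei \cite{HQWW} constructed odd profiles for all $a\le1$, and Huang and Li \cite{HL} proved their stability up to finite codimension, again for odd data. In all these self-similar solutions the profile is centered at a zero of the vorticity that is held in place by symmetry.

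We show that for small $a<0$ there is a different singularity, which is stable without any such restriction. To our knowledge, no blowup profile of \eqref{OSW} with $a<0$ was previously known to attract an open set of data.

\subsection*{Main Theorems}
\begin{theorem}\label{T1}
There is $a_0>0$ such that, for $-a_0<a<0$, equation \eqref{profile} has a strictly positive solution $\Omega_a\in C^\infty(\RR)\cap H^3(\RR)$ with
\[
c=c(a)=1+\exp\Big(-\frac{\log2-\frac12+o(1)}{|a|}\Big)\qquad\text{as }a\to0^- .
\]
Moreover $\Omega_a(y)\sim C_\pm|y|^{-1/c}$ as $y\to\pm\infty$, with $C_\pm>0$.
\end{theorem}

Equation \eqref{OSW} has unique local solutions in $C_tH^1(\RR)$ (Lemma \ref{LWP}). Our main result is the following.

\begin{theorem}\label{T2}
If $a_0$ is small enough and $-a_0<a<0$, there are $\eta_a,\delta_a>0$ with the following property. For every real $\omega_0$ with
\[
\|\omega_0-\Omega_a\|_{H^1(\RR)}<\eta_a,
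\]
the solution of \eqref{OSW} blows up at a finite time $T$. There are $\mu_*>0$ and a curve $x(t)$, converging to a point $x_*$ as $t\to T$, such that
\begin{equation}\label{conv}
\Big\|(T-t)\,\omega\big(x(t)+\mu_*(T-t)^c\,\cdot\,,\,t\big)-\Omega_a\Big\|_{H^1(\RR)}\le C(T-t)^{\delta_a}.
\end{equation}
For every $\beta\in(1-\frac1c,1)$, the $C^\beta$ seminorm of $u(t)$ on any neighborhood of $x_*$ tends to infinity as $t\to T$.
\end{theorem}

\begin{remark}
By density, the ball in Theorem \ref{T2} meets $C_c^\infty(\RR)$ in a nonempty open set. It also contains strictly positive data. For $a=0$, strictly positive data give global solutions \cite{CLM}.
\end{remark}

\begin{remark}
For $a<0$, equation \eqref{OSW} has the stationary cusp $u=|x|^{|a|/(1+|a|)}$. At $a=-1$ this is the exponent in the $C^{1/2}$ conjecture of \cite{Kis,SV}. The analogous statement for general $a<0$ is that smooth solutions stay bounded in $C^{|a|/(1+|a|)}$ up to the blowup time. The odd solutions of \cite{EGM} agree with it, since their exponent is $(4-4\log2)|a|+O(a^2)$. Theorem \ref{T2} disproves it for small $|a|$, on an open set of data: no bound can hold with an exponent larger than $1-\frac1c$, which is exponentially small.
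\end{remark}

\begin{remark}
Here is a heuristic description of the mechanism. Put $\kappa=-a$ and
\[
Q_0(z)=\frac{2}{1+z^2},\qquad HQ_0=\frac{2z}{1+z^2}=-\frac{Q_0'}{Q_0}.
\]
Then $Q_0(x-t)$ is a traveling wave for $a=0$. It strains a particle at distance $R$ ahead of it at the rate $2/R$. For $\kappa>0$ it approaches this particle with speed about $1+2\kappa\log R$. In a self-similar collapse onto a particle with nonzero vorticity, the strain there must equal $1/(T-t)$. This forces $1+2\kappa\log R\approx2$. Our profile is therefore a wave whose distance from the collapse point is about $e^{1/(2\kappa)}$ times its width. Its stability comes from a monotonicity of the tail in front of the wave, namely \eqref{P4} below.
\end{remark}

\begin{remark}
The proof needs $|a|$ small and does not reach $a=-1$. We also do not claim that the basin of attraction is dense.
\end{remark}

Collapsing traveling waves were found for $a=0$ and degenerate data by Huang, Qin and Wang \cite{HQW}. Huang, Tong and Wang \cite{HTW} constructed traveling waves for $a\ne0$ and observed their collapse numerically for $a<0$ and degenerate data. In those works the ratio of the two scales diverges, whereas here it stays fixed. Our construction resembles the bifurcation of self-similar profiles from a soliton in the slightly supercritical Schr\"odinger equation \cite{BMR}. Section \ref{SecCoer} uses a known method, a weight adapted to an outgoing flow together with compactness; see \cite{HL}. Section \ref{SecMod} uses modulation, as in \cite{EGM}.

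\subsection*{Organization of the paper}
Section \ref{SecProf} proves Theorem \ref{T1}. Section \ref{SecMode} is the main step: it shows that only the symmetries produce nondecaying modes. Section \ref{SecCoer} deduces linear decay, Section \ref{SecMod} treats the nonlinear problem, and Section \ref{SecEnd} proves Theorem \ref{T2}. The Appendix contains two auxiliary lemmas. Throughout, $\kappa=-a$, $\jz=(1+z^2)^{1/2}$, and $\|\cdot\|$ is the $L^2$ norm. In Sections \ref{SecProf} and \ref{SecMode}, implicit constants do not depend on $\kappa$.

\section{Construction of the profile}\label{SecProf}
We set $\Omega(y)=\epsilon^{-1}Q(z)$ with $z=R+y$. Then \eqref{profile} becomes
\begin{equation}\label{Qeq}
-wQ'=(HQ-\epsilon)Q,\qquad w=\kappa\int_R^zHQ-c\epsilon(z-R).
\end{equation}
We write
\[
\xi=z/R,\qquad r=\min(\jz,R),\qquad \ell=\log Q,\qquad g=1+z\ell',\qquad \nu(p)=\int pQ_0' .
\]
Let $Z_s$ be the flow of $\dot Z=w(Z)$. Let $\theta$ be a fixed smooth function of $\xi$ that equals $1$ for $z\in[R/2,3R/2]$, is supported in $I=[R/4,7R/4]$, and is monotone on each side of $R$.

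\begin{proposition}\label{Prof}
For small $\kappa>0$ there are $R,\epsilon>0$, $c>1$ and a smooth positive solution $Q$ of \eqref{Qeq}. As $\kappa\to0$,
\[
Q\to Q_0\ \text{ and }\ w\to1\ \text{ in }C^2_{loc},\qquad\kappa\log R\to\tfrac12,\qquad\kappa\log(c-1)\to\tfrac12-\log2 .
\]
Furthermore,
\begin{gather}
Q\lesssim r^{-1/2}\jz^{-7/8},\qquad|\ell^{(j)}|\lesssim\jz^{-j},\qquad|HQ^{(j-1)}|\lesssim\jz^{1/4-j}\qquad(j=1,2,3),\label{P1}\\
\frac{w}{1-\xi}\asymp1,\qquad|w'|\lesssim\frac\kappa\jz+\frac1R,\qquad-w'\asymp\epsilon\asymp\frac1R\ \text{ on }[R/4,\infty),\label{P2}\\
g=-1+o(1)+O(\kappa\log r+r^{-1/5}),\qquad|g'|\lesssim\jz^{-6/5}+\frac\kappa\jz+\frac1R\qquad\text{on }[-R,R],\label{P3}\\
g(R)\le-\kappa/2,\qquad g'\ge-C\jz^{-6/5}\ \text{ on }[0,R].\label{P4}
\end{gather}
\end{proposition}

Theorem \ref{T1} follows. For the tails, note that for fixed $\kappa$, \eqref{Qeq} and \eqref{P1} give $\ell'=-\frac1{cz}+O(|z|^{-7/4})$.

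\begin{proof}
For a weight $\rho>0$, we write $f=O_k(\rho)$ if
\[
\|f\|_{k,\rho}:=\sup_z\rho(z)^{-1}\|f(z+\jz\,\cdot\,)\|_{C^{k,1/2}([-1/2,1/2])}\lesssim1 .
\]
When $\rho=\jz^{-s}$ with $0<s<1$, the operator $H$ is bounded for this norm. Indeed, the part of $f$ within distance $\frac34\jz$ of $z$ is handled by rescaling the H\"older estimate for $H$. The rest is handled by differentiating the kernel.

\medskip\noindent\emph{Step 1: trial functions.}
Fix a small $\eta>0$, and take $\kappa$ small depending on $\eta$. Constants will not depend on $\eta$. Consider real $p$ and $L$ with
\[
\|p\|_{3,\rho}\le\eta,\qquad\rho=\jz^{-5/4}+e^{-1/(4\kappa)}\jz^{-3/4},\qquad L\in J=[0.49,0.51].
\]
Set $R=e^{L/\kappa}$, so that $\rho\lesssim r^{-9/20}\jz^{-3/4}$. Put $p_1=p\jz^{-5/4}/\rho$ and use $(z+i)Hp_1=H((z+i)p_1)+\frac1\pi\int p_1$. The bound for $H$, applied to $(z+i)p_1$ and to $p-p_1$, gives a constant $m=2+O(\eta)$ such that
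\begin{equation}\label{fexp}
f:=H(Q_0+p)=\frac{mz}{1+z^2}+O_3(\eta\rho).
\end{equation}
Fix a smooth $\psi\ge0$, not identically zero, supported in $[-\frac14,\frac14]$. Define $\epsilon,c,w$ and $Q=e^\ell$ by
\begin{gather*}
\epsilon=f(R),\qquad c\epsilon R=1+\kappa\int_0^Rf,\qquad w=1+\kappa\int_0^zf-c\epsilon z,\\
\ell'=-\frac{f-\epsilon}{w}+\nu(p)\psi,\qquad\ell(0)=\log2 .
\end{gather*}
Note that $w(R)=0$. We obtain \eqref{Qeq} if $Q=Q_0+p$ and $\nu(p)=0$.

\medskip\noindent\emph{Step 2: estimates.}
By \eqref{fexp}, $\int_0^zf=m\log r+O(1+|\xi|)$. Hence
\begin{equation}\label{ceq}
\epsilon R=m+O(R^{-1/5}),\qquad c=\frac1m+L+O(\kappa).
\end{equation}
Since $|\xi\log(r/R)|\le1$, we also get $w=(1-\xi)(1+\kappa m\log r)+O(\kappa(1+|\xi|))$. For $\xi\ge\frac14$ we have $-Rw'=1+mL+O(\kappa)$, and we use this near $\xi=1$. Altogether, \eqref{P2} holds and
\[
B:=\frac w{1-\xi}=1+\kappa m\log r+O(\kappa),\qquad B=O_3(1).
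\]
For $|z|\ge1$ write $f=m/z+E$, where $E=O_3(\rho)$. Then
\begin{equation}\label{zl}
-z\ell'B=m+z\,\frac{E(z)-E(R)}{1-\xi}=m+O_2(r^{-1/5}),\qquad|z|\ge1 .
\end{equation}
Near $R$ the quotient is $-R$ times an average of $E'$, which accounts for the loss of one derivative. Thus $\ell'=O_2(\jz^{-1})$. Integrating \eqref{zl} and using $\kappa\log R\le1$, we find
\begin{equation}\label{Qsize}
Q\asymp(1+\kappa m\log r)^{-1/\kappa}\quad\text{for }|z|\le R,\qquad-z\ell'\ge\tfrac78\quad\text{for }|z|\ge R.
\end{equation}
On $J$ we have $L^{-1}\log(1+2L)>1.378>\frac{11}8$. By concavity of the logarithm, $(1+\kappa m\log r)^{-1/\kappa}\le r^{-11/8}$ when $\eta$ is small. Therefore
\[
Q=O_3(r^{-1/2}\jz^{-7/8}),\qquad\text{and in particular}\qquad Q=O_3(\rho\jz^{-1/10}).
\]

\noindent\emph{Step 3: the fixed point.}
Let $Kp=Q_0\int_0^z(Hp-\nu(p)\psi)$. This operator maps $O_3(\jz^{-3/4})$ into $O_4(\jz^{-7/4})$, so it is compact on the first space. If $p+Kp=0$, then $p(0)=0$ and
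\[
-p'=pHQ_0+Q_0Hp-\nu(p)\psi Q_0 .
\]
Integration gives $\nu(p)=0$. By Lemma \ref{wave}, $p$ is a combination of $Q_0'$ and $(zQ_0)'$, and then $p(0)=\nu(p)=0$ forces $p=0$. So $1+K$ is invertible. The identity $(1+K)^{-1}=1-K(1+K)^{-1}$ shows that the inverse is bounded for $\|\cdot\|_{3,\rho}$, uniformly in $\kappa$.

Let $\mathcal R=Q-Q_0+Kp$. Each of its three terms is $O_3(\rho\jz^{-1/10})$. On any fixed compact set, $w\to1$ and $\epsilon\to0$ as $\kappa\to0$. So $\mathcal R-Q_0(e^k-1-k)\to0$ there in $C^{3,1/2}$, uniformly in $p$ and $L$, where $k=-Kp/Q_0$. For $|z|\le R$ we have $k=O_3(\eta\log(2+|z|))$, and hence $Q_0(e^k-1-k)=O_3(\eta^2\jz^{-5/4})$. It follows that $\|\mathcal R\|_{3,\rho}\le C\eta^2+o(1)$.

Let $\Pi_J$ be the nearest point projection onto $J$. We have shown that the map
\[
(p,L)\mapsto\big((1+K)^{-1}\mathcal R,\ \Pi_J(L-\nu(p))\big)
\]
preserves our set of pairs. This set is convex, and it is compact for locally uniform convergence. The graph of the map is closed by dominated convergence, so the map is continuous. The Schauder--Tychonoff theorem gives a fixed point. At this point $Q=Q_0+p$ and $f=HQ$, and \eqref{P1} holds.

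\medskip\noindent\emph{Step 4: the mass balance.}
At the fixed point,
\[
-(wQ)'=(1-\kappa)QHQ+(c-1)\epsilon Q-\nu(p)\psi wQ .
\]
Integrate over $[-AR,AR]$, where $A$ is a large constant, and put $Q_A=Q(AR)+Q(-AR)$. The left side gives a quantity comparable to $AQ_A$. Since $\int_\RR QHQ=0$, \eqref{fexp} and \eqref{Qsize} give
\[
\Big|\int_{-AR}^{AR}QHQ\Big|\le\int_{|z|>AR}Q|HQ|\lesssim(1+A^{1/4}R^{-1/5})\,Q_A .
\]
Fixing $A$ large, we obtain
\begin{equation}\label{bal}
(c-1)\epsilon\int_{-AR}^{AR}Q-\nu(p)\int\psi wQ\asymp Q_A\asymp(1+mL)^{-1/\kappa}\le R^{-11/8}.
\end{equation}
Both integrals on the left are comparable to $1$. If $L=0.51$, then \eqref{ceq} and \eqref{bal} give $\nu(p)>0$. If $L=0.49$, they give $\nu(p)<0$. Both contradict $L=\Pi_J(L-\nu(p))$. So $L$ is an interior point, $\nu(p)=0$, and \eqref{Qeq} holds. Moreover
\[
0<c-1\asymp e^{L/\kappa}(1+mL)^{-1/\kappa}\le R^{-3/8}.
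\]
Now let $\eta\to0$ slowly with $\kappa$. Then $m\to2$, and $L\to\frac12$ by \eqref{ceq}. This proves the stated limits.

\medskip\noindent\emph{Step 5: the function $g$.}
Estimate \eqref{P3} follows from \eqref{zl} and $(1-\xi)B'=w'+B/R$; for $g'$ on $[-1,1]$ and $[R/2,R]$ we use \eqref{P1} instead. For $1\le z\le R$,
\[
B=c\epsilon R-\frac\kappa{1-\xi}\int_z^Rf=m\big(c-\kappa\Gamma(\xi)\big)+O_1(z^{-1/5}),\qquad\Gamma(\xi)=\frac{\log\xi}{\xi-1},
\]
and $c-\kappa\Gamma\ge\frac13$. Hence
\[
g=1-\frac1{c-\kappa\Gamma(\xi)}+O_1(z^{-1/5}).
\]
Since $\Gamma$ is decreasing, $\Gamma(1)=1$ and $c-1\lesssim R^{-3/8}$, this proves \eqref{P4}.

\medskip\noindent\emph{Step 6: smoothness.}
Away from $R$, smoothness follows from \eqref{Qeq} and the pseudolocality of $H$. Suppose that $\ell\in H^k_{loc}$ for some $k\ge3$. Differentiating $-w\ell'=HQ-\epsilon$, we see that $v=\ell^{(k)}$ solves
\[
-wv'-kw'v=H(\theta Qv)+F\quad\text{on }I,\qquad F\in H^1(I).
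\]
The homogeneous solutions $C_\pm|w|^{-k}$ are not in $L^2$. So the left side is inverted in $L^2(I)$ by $\mathcal TF=\int_0^\infty(Z_s')^kF(Z_s)\,ds$. By \eqref{P2},
\begin{equation}\label{flow}
Z_s(I)\subset I,\qquad0<Z_s'\le e^{-s/(CR)}\ \text{ on }I .
\end{equation}
Thus, in $L^2(I)$, $\|\mathcal TF\|\le CR\|F\|$ and $\|(\mathcal TF)'\|\le CR\|F'\|+C_k\|F\|$, with $C$ independent of $k$. Also $R\sup_IQ\lesssim R^{-3/8}$. So $v\mapsto\mathcal TH(\theta Qv)$ is a contraction on $L^2(I)$, and on $H^1(I)$ with the norm $\|v'\|+A_k\|v\|$ for $A_k$ large. Hence $v\in H^1(I)$, and we conclude by induction.
\end{proof}

\section{Mode stability}\label{SecMode}
The linearization of $wQ'+(HQ-\epsilon)Q$ with respect to $Q$ is
\[
\LL q=wq'+(HQ-\epsilon)q+QHq+\kappa Q'\phi,\qquad\phi=\int_R^zHq .
\]
The symmetries give the functions $n_1=Q$, $n_2=(z-R)Q'$ and $n_3=Q'$. From \eqref{Qeq},
\[
\LL n_1=\epsilon n_1+c\epsilon n_2,\qquad\LL n_2=0,\qquad\LL n_3=(c-\kappa)\epsilon n_3 .
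\]
Let $\NN$ be their span. In this section functions are complex valued and $\re\zeta\ge0$.

\begin{proposition}\label{Mode}
Let $\kappa$ be small. If $\re\zeta\ge0$, $q\in H^1$ and $(\zeta-\LL)q\in\NN$, then $q\in\NN$.
\end{proposition}

In terms of $h=q/Q$, the hypothesis says that there are constants $\alpha,\beta,\gamma$ with
\begin{equation}\label{heq}
\zeta h-wh'=G+\alpha g+\beta\ell'+\gamma,\qquad G=Hq+\kappa\ell'\phi .
\end{equation}
We use three norms and a regularized mass:
\begin{gather*}
\|h\|_X=\sup\frac{|h|}{(1+|\xi|)^{1/8}}+R^{1/2}\|\theta h'\|,\qquad\|F\|_Y=\int\frac{|F|\,dz}{(1+|\xi|)^{9/8}}+R^{3/2}\|\theta F'\|,\\
N(q)=\|r^{5/8}q\|+R^{13/8}\|\theta q'\|,\qquad M(q)=\int\chi q,\quad\chi=\frac{iR}{z+iR}.
\end{gather*}
By the Cauchy--Schwarz inequality, $|M(q)|\lesssim\int|q|(1+|\xi|)^{-1}\lesssim N(q)$.

\subsection{Uniform estimates}
Define
\[
SF(z)=\int_0^\infty e^{-\zeta s}\big(F(Z_s(z))-F(R)\big)\,ds .
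\]
This function vanishes at $R$ and solves $(\zeta-w\pd_z)SF=F-F(R)$.

\begin{lemma}\label{trans}
If $h,F\in H^1_{loc}$ and $\zeta h-wh'=F$, then $\zeta h(R)=F(R)$ and $h=h(R)+SF$. Uniformly in $\zeta$,
\[
R|F(R)|+\|SF\|_X\lesssim\|F\|_Y,\qquad|SF(z)|\lesssim\int_z^{2R}|F|+R^{3/2}\|\theta F'\|\quad\text{for }0\le z\le R/2 .
\]
\end{lemma}
\begin{proof}
The function $wh'$ is continuous and $h'\in L^2_{loc}$, so $wh'$ vanishes at $R$. This gives the first identity. The second follows by integrating along the flow, since $Z_s\to R$.

On $[R/2,3R/2]$ we have $|F-F(R)|\le|z-R|^{1/2}\|\theta F'\|$. Averaging over this interval bounds $R|F(R)|$. The pointwise bounds then follow from \eqref{P2} and
\[
|SF(z)|\le\Big|\int_z^R\frac{|F-F(R)|}{|w|}\Big| .
\]
Finally $\theta\le\theta\circ Z_s$, so \eqref{flow} gives $\|\theta(SF)'\|\le\int_0^\infty e^{-s/(2CR)}ds\,\|\theta F'\|\lesssim R\|\theta F'\|$.
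\end{proof}

\begin{lemma}\label{hilb}
For $q\in H^1$ we have $N(Hq)\lesssim N(q)+R^{1/8}|M(q)|$ and $\|G\|_Y\lesssim N(Hq)$. Moreover $|SG(z)|\lesssim\jz^{-1/8}N(Hq)$ on $[0,R/2]$.
\end{lemma}
\begin{proof}
Let $b=(z+i)/(z+iR)$, so that $|b|\asymp r/R$. The commutator of $b$ and $H$ has rank one, and
\[
Hq=b^{-1}H(bq)+\frac{(1-1/R)M(q)}{\pi(z+i)} .
\]
We have $N((z+i)^{-1})\lesssim R^{1/8}$. Since $r^{-3/4}\asymp\jz^{-3/4}+R^{-3/4}$ and $\jz^{-3/4}$ is an $A_2$ weight, $H$ is uniformly bounded on $L^2(r^{-3/4}dz)$. This gives $\|r^{5/8}b^{-1}H(bq)\|\lesssim N(q)$. Next, $\|bq\|\lesssim R^{-5/8}N(q)$, and Calder\'on's commutator estimate gives
\[
\|\theta H(bq)'\|\le\|\theta(bq)'\|+CR^{-1}\|bq\|\lesssim R^{-13/8}N(q).
\]
As $|b|\asymp1$ and $|b'|\lesssim1/R$ on $I$, the first bound follows.

Now normalize $N(Hq)=1$. By Cauchy--Schwarz, $\|Hq\|_Y\lesssim1$ and $|\phi|\lesssim(1+|\xi|)^{1/2}$, while $|\phi(z)|+\int_z^{2R}|Hq|\lesssim\jz^{-1/8}$ on $[0,2R]$. With \eqref{P1} this gives
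\[
\int\frac{\kappa|\ell'\phi|}{(1+|\xi|)^{9/8}}\lesssim\kappa\log R\lesssim1,\qquad R^{3/2}\|\theta G'\|\lesssim R^{-1/8},\qquad\int_z^{2R}|G|\lesssim\jz^{-1/8}.
\]
The remaining claims follow, using Lemma \ref{trans}.
\end{proof}

\begin{lemma}\label{mass}
If $q=Qh\in H^1$ satisfies \eqref{heq}, then
\[
|\zeta M(q)-\gamma M(Q)|\lesssim R^{-1}\big(N(q)+N(Hq)+|\beta|\big)+R^{-3/8}|\alpha| .
\]
Also $M(Q)\to2\pi$ as $\kappa\to0$.
\end{lemma}
\begin{proof}
The limit follows from \eqref{P1}. Equation \eqref{heq} can be written as
\[
\zeta q-\gamma Q=\big(wq+\kappa\phi Q+\alpha zQ+\beta Q\big)'+(1-\kappa)(qHQ+QHq)+(c-1)\epsilon q .
\]
Integrate against $\chi$. In the first term on the right, integrate by parts and use $|\chi'|\lesssim R^{-1}(1+|\xi|)^{-2}$, \eqref{P1}, \eqref{P2} and the bound for $\phi$ above. For the second term,
\[
\int\chi(qHQ+QHq)=\int Q\,[\chi,H]q=\frac{i}{\pi R}M(Q)M(q).
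\]
The last term contributes $O(N(q)/R)$.
\end{proof}

We also record that, along any sequence $\kappa\to0$,
\begin{equation}\label{tight}
|h|\lesssim\jz^{1/8},\quad\|\theta h'\|\lesssim R^{-3/8},\quad h\to0\text{ in }L^2_{loc}\quad\Longrightarrow\quad N(Qh)\to0 .
\end{equation}
Indeed, the first two bounds and \eqref{P1} give $r^{5/8}|Qh|\lesssim\jz^{-5/8}$ and $R^{13/8}\|\theta(Qh)'\|\lesssim R^{-1/8}$.

We now prove Proposition \ref{Mode}. Suppose that it fails along a sequence $\kappa\to0$, with corresponding $\zeta$ and $q\notin\NN$. We pass to subsequences freely. Either $|\zeta|$ is bounded below, or $\zeta\to0$.

\subsection{The case $|\zeta|\gtrsim1$}
Here $\zeta-\LL$ is invertible on $\NN$. Subtracting an element of $\NN$ and normalizing, we may assume that $\alpha=\beta=\gamma=0$ and $N(q)=1$. Lemmas \ref{hilb} and \ref{mass} give $|M(q)|\lesssim R^{-7/8}$, and then $N(Hq)\lesssim1$. Since $h=G(R)/\zeta+SG$,
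\begin{equation}\label{hb}
\|h\|_X\lesssim1,\qquad|h|\lesssim\jz^{-1/8}\ \text{ on }[0,R/2].
\end{equation}
We show that $h\to0$ in $L^2_{loc}$. By \eqref{tight}, this contradicts $N(q)=1$.

Suppose that $\zeta$ has a finite limit. By \eqref{heq}, $h$ is bounded in $H^1_{loc}$. So $h$ converges locally uniformly, and $q$ converges in $L^2$ by domination. The limit solves $\zeta h-h'=H(Q_0h)$ and tends to $0$ at $+\infty$. It vanishes by Lemma \ref{wave}.

Suppose that $|\zeta|\to\infty$. Dividing \eqref{heq} by $\zeta$ shows that $h\to0$ in distributions, so $q\rightharpoonup0$ in $L^2$. For fixed $0\le\vartheta\in C_c^\infty$, multiply \eqref{heq} by $\vartheta\bar h/w$ and integrate. Dropping the nonnegative term that contains $\re\zeta$, we get
\[
\frac12\int\vartheta'|h|^2\le\re\int\frac{\vartheta}{wQ}\,\bar q\,Hq+o(1)=\frac12\int\bar q\,[\vartheta/Q_0,H]q+o(1)=o(1),
\]
because the commutator is compact on $L^2$. Choose $\vartheta$ to rise from $0$ to $1$ with $\vartheta'>0$ on $[-A,A]$, and to fall back to $0$ on $[A',2A']$. By \eqref{hb}, $\limsup\int_{-A}^A\vartheta'|h|^2\lesssim(A')^{-1/4}$. Letting $A'\to\infty$ finishes this case.

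\subsection{The case $\zeta\to0$}
Let $\sigma=\max(|\zeta|,1/R)$, which tends to $0$. The values of the functionals $(q(0),M(q),\nu(q))$ on $Q$, $(zQ)'$ and $Q'$ converge to
\begin{equation}\label{matrix}
(2,2\pi,0),\qquad(2,0,0),\qquad(0,0,\|Q_0'\|^2).
\end{equation}
These vectors are independent. Subtracting an element of $\NN$, we may therefore assume that
\begin{equation}\label{gauge}
q(0)=M(q)=\nu(q)=0,\qquad q\ne0 .
\end{equation}
Put $D=N(q)+|\beta|>0$. Lemmas \ref{hilb} and \ref{mass} give
\begin{equation}\label{gam}
\|G\|_Y\lesssim D,\qquad|\gamma|\lesssim\sigma D+\sigma^{3/8}|\alpha| .
\end{equation}

\noindent\emph{Step 1: the source terms.} We claim that
\begin{equation}\label{src}
\|Sg\|_X\lesssim1/\sigma,\qquad\|S\ell'\|_X\lesssim\log(1/\sigma).
\end{equation}
If $\sigma=1/R$, this follows from $\|g\|_Y\lesssim R$ and $\|\ell'\|_Y\lesssim\log R$. If $\sigma=|\zeta|$, we use the identity
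\[
\zeta SF=F-F(R)+S(wF').
\]
By \eqref{P1}--\eqref{P3}, $\|g\|_X+\|wg'\|_Y\lesssim1$, which gives the first bound. For the second, split $\ell'=F_1+F_2$ smoothly, with $F_1$ supported in $|z|\le2/\sigma$ and $F_2$ in $|z|\ge1/\sigma$. Then $\|F_1\|_Y\lesssim\log(1/\sigma)$ and $\|F_2\|_X+\|wF_2'\|_Y\lesssim\sigma$. This proves \eqref{src}.

For $|z|\le1/(2\sigma)$, the differential equation for $SF$ now gives $|(Sg)'|\lesssim1$ and $|(S\ell')'|\lesssim\jz^{-1}+\sigma\log(1/\sigma)$. For larger $|z|$ we use \eqref{src} and $1+|\xi|\lesssim\sigma|z|$. Hence, for all $z$,
\[
|Sg(z)-Sg(0)|\lesssim\sigma^{-7/8}\jz^{1/8},\qquad|S\ell'(z)-S\ell'(0)|\lesssim\jz^{1/8}.
\]
Let $F$ be the right side of \eqref{heq}. Since $h(0)=0$, we have $h=SF-SF(0)$. As $S$ annihilates constants,
\begin{equation}\label{hb2}
\sup\jz^{-1/8}|h|+R^{3/8}\|\theta h'\|\lesssim D+\sigma^{-7/8}|\alpha| .
\end{equation}

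\noindent\emph{Step 2: $D\lesssim\sigma^{-7/8}|\alpha|$.}
Otherwise we can normalize so that $D=1$ and $\sigma^{-7/8}\alpha\to0$. Then $\gamma\to0$. By \eqref{hb2} and \eqref{heq}, $h$ converges locally uniformly, $q$ converges in $L^2$, and $\beta$ converges. Since $\ell'\to-HQ_0$, the limits satisfy
\[
-(h-\beta)'=H\big(Q_0(h-\beta)\big).
\]
By Lemma \ref{wave}, the limit of $q$ is $\beta Q_0+c_1(zQ_0)'+c_2Q_0'$. The conditions \eqref{gauge} pass to the limit, because $\int_{|z|>A}|\chi q|\lesssim A^{-1/8}$ for $A\le R$. By \eqref{matrix}, $\beta=c_1=c_2=0$ in the limit. Now \eqref{tight} gives $D\to0$, a contradiction. In particular $\alpha\ne0$.

\medskip\noindent\emph{Step 3: a scalar equation.}
Lemma \ref{trans} gives $F(R)=\zeta h(R)=-\zeta SF(0)$. In other words,
\[
\EE(F):=F(R)+\zeta SF(0)=0 .
\]
We have $\EE(1)=1$, $|\EE(G)|\lesssim\sigma D$ and $|\EE(\ell')|\lesssim\sigma\log(1/\sigma)$. Using \eqref{gam} and Step 2, and dividing by $\alpha$, we obtain
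\begin{equation}\label{small}
|\EE(g)|\lesssim\sigma^{1/9}.
\end{equation}
On the other hand, let $\tau(z)=\int_0^z1/w$. An integration by parts gives
\begin{equation}\label{Evans}
\EE(g)=g(R)-\int_0^R(1-e^{-\zeta\tau})g'\,dz=g(0)+\int_0^Re^{-\zeta\tau}g'\,dz .
\end{equation}
Since $\re\zeta\ge0$, we have $0\le\re(1-e^{-\zeta\tau})\lesssim\min(1,\sigma z)$. The monotonicity \eqref{P4} therefore yields
\[
\re\EE(g)\le-\kappa/2+C\sigma^{1/5}.
\]
With \eqref{small}, this shows that $\sigma\gtrsim\kappa^9$. Hence $\kappa\log(1/\sigma)\to0$, $\sigma^{-2}/R\to0$ and $|\zeta|=\sigma$.

Now split the last integral in \eqref{Evans} at $\sigma^{-1/2}$ and $\sigma^{-2}$. On the first piece $e^{-\zeta\tau}\to1$ uniformly. By \eqref{P3}, this piece together with $g(0)$ equals $g(\sigma^{-1/2})+o(1)=-1+o(1)$. On the second piece, $\int|g'|\to0$ by \eqref{P3}. On the third, write $e^{-\zeta\tau}=-\zeta^{-1}w(e^{-\zeta\tau})'$ and integrate by parts. Since $|wg'|\lesssim z^{-1}$ and $|(wg')'|\lesssim z^{-2}$, the result is $O(\sigma)$. Thus $\EE(g)\to-1$, which contradicts \eqref{small}. Proposition \ref{Mode} is proved.\qed

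\section{Coercivity and linear decay}\label{SecCoer}
From now on $\kappa$ is small and fixed, and constants may depend on it. The operator $w\pd_z$ generates the group $q\mapsto q\circ Z_s$ on $H^1$. By \eqref{P1} and $|\phi|\le|z-R|^{1/2}\|q\|$, the operator $\LL-w\pd_z$ is bounded on $H^1$. So $\LL$ generates a strongly continuous semigroup, with domain $\{q\in H^1:wq'\in H^1\}$.

\begin{lemma}\label{coer}
There are an equivalent Hilbert norm $\|q\|_*^2=\int|q|^2+\int\varrho|q'|^2$ on $H^1$, with $\varrho'\in C_c(\RR)$, and a compact operator $\mathcal K$ on $H^1$, such that on the domain of $\LL$
\[
\re\langle\LL q,q\rangle_*\le-\frac\epsilon4\|q\|_*^2+\re\langle\mathcal Kq,q\rangle_* .
\]
\end{lemma}
\begin{proof}
Let $d=\frac12w'+HQ-\epsilon$. Then $d(R)=-\frac12(c-\kappa)\epsilon$ and $d(\pm\infty)=-(1+\frac c2)\epsilon$. So $(d+\frac\epsilon4)_+$ has compact support away from $R$. Define $\varrho>0$ by $w\varrho'=2(d+\frac\epsilon4)_+\varrho$ and $\varrho(R)=1$. Integration by parts gives
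\begin{align*}
\re\int\bar q\,\LL q&=-\Big(1-\frac c2\Big)\epsilon\|q\|^2+\re\int\bar q\,\Big[\Big(1-\frac\kappa2\Big)qHQ+QHq+\kappa Q'\phi\Big],\\
\re\int\varrho\,\bar q'(\LL q)'&=\int\Big(\varrho d-\frac{w\varrho'}2\Big)|q'|^2+\frac12\int\bar q'\,[\varrho Q,H]q'\\
&\qquad+\re\int\varrho\,\bar q'\,\big[qHQ'+(1+\kappa)Q'Hq+\kappa Q''\phi\big].
\end{align*}
Here $\varrho d-\frac12w\varrho'\le-\frac\epsilon4\varrho$. The commutator is compact on $L^2$, since $\varrho Q$ is continuous and vanishes at infinity. The two remaining bracketed operators are compact from $H^1$ to $L^2$, by \eqref{P1} and Rellich's theorem.
\end{proof}

Choose real $e_1,e_2,e_3\in C_c^\infty$ with $\int e_in_j=\delta_{ij}$, and let $Pq=q-\sum_in_i\int e_iq$.

\begin{proposition}\label{decay}
There is $\delta_0>0$ such that $\|Pe^{s\LL}\|_{H^1\to H^1}\lesssim e^{-\delta_0s}$ for $s\ge0$.
\end{proposition}
\begin{proof}
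By Lemma \ref{coer}, the semigroup generated by $\LL-\mathcal K$ decays exponentially. We use two facts from \cite[Section V.3]{EN}. First, a compact perturbation of its generator generates a quasi-compact semigroup, that is, one whose distance to the compact operators tends to zero. Second, a quasi-compact semigroup decays exponentially if its generator has no eigenvalue with $\re\zeta\ge0$. By the first fact, $e^{s\LL}$ is quasi-compact, and so is the semigroup it induces on $H^1/\NN$. Proposition \ref{Mode} says that the second fact applies on this quotient.
\end{proof}

\section{Modulation and energy estimates}\label{SecMod}
We write
\[
\lambda(t)\,\omega\big(x(t)+\mu(t)(z-R),t\big)=Q(z)+q(z,s),\qquad\frac{ds}{dt}=\frac1\lambda,\quad s(0)=0,
\]
and impose $\int e_iq=0$ for $i=1,2,3$. These conditions are $C^1$ in $(t,\lambda,\mu,x)$, because the $e_i$ are test functions. At $q=0$, the derivatives of the left side in $\lambda,\mu,x$ are nonzero multiples of $n_1,n_2,n_3$. By the implicit function theorem, the decomposition exists at $t=0$ with $(\lambda,\mu,x)$ near $(\epsilon,1,0)$ and $q$ small in $H^1$. It persists, with $C^1$ parameters, while $q$ stays small.

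Set
\[
b_1=\frac{\lambda_s}\lambda+\epsilon,\qquad b_2=\frac{\mu_s}\mu+c\epsilon,\qquad b_3=\frac{x_s+\kappa\lambda u(x,t)}{\mu}.
\]
Then \eqref{OSW} becomes
\begin{equation}\label{qeq}
\pd_sq=\LL q+\sum_ib_in_i+vq'+(Hq+b_1)q,\qquad v=\kappa\phi+b_2(z-R)+b_3 .
\end{equation}
Testing with $e_i$ gives the modulation law
\begin{equation}\label{law}
b_i=-\int e_i\LL q+O(\|q\|_*^2),\qquad|b_i|\lesssim\|q\|_* .
\end{equation}
So the linear part of \eqref{qeq} is $P\LL q$. Since $\|v'\|_{L^\infty}+\|v\varrho'\|_{L^\infty}\lesssim\|q\|_*$, the computation in Lemma \ref{coer} gives
\begin{equation}\label{energy}
\frac12\frac d{ds}\|q\|_*^2\le-\frac\epsilon4\|q\|_*^2+\langle\mathcal K_1q,q\rangle_*+C\|q\|_*^3,
\end{equation}
where $\mathcal K_1=\mathcal K+(P-1)\LL$ is compact. The computation is valid for $H^1$ solutions, because $q$ and $q'$ solve transport equations with Lipschitz velocity and $L^2$ sources.

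\begin{proposition}\label{boot}
There is $\delta_1>0$ such that, if $\|q(0)\|_*$ is small enough, then $q$ exists for all $s\ge0$ and $\|q(s)\|_*\lesssim e^{-\delta_1s}\|q(0)\|_*$.
\end{proposition}
\begin{proof}
Fix a large $s_1$. For small data, \eqref{law}, \eqref{energy} and Lemma \ref{LWP} show that $q$ exists on $[0,s_1]$, with $\|q(s)\|_*\le e^{Cs}\|q(0)\|_*$. It suffices to prove that $\|q(s_1)\|_*\le\frac12\|q(0)\|_*$ for small data, since we can then iterate.

Suppose that this fails for solutions $q_n$ with $\|q_n(0)\|_*\to0$. The functions $\tilde q_n=q_n/\|q_n(0)\|_*$ are bounded in $H^1$ on $[0,s_1]$, and their time derivatives are bounded in $L^2_{loc}$. A subsequence converges weakly in $H^1$, for each $s$, to a solution of $\pd_s\tilde q=P\LL\tilde q$ with $P\tilde q=\tilde q$. The operator $P\LL-w\pd_z$ is bounded on $H^1$, so integration along characteristics shows that this solution is determined by its initial value. Since $P\LL P=P\LL$, we get $\tilde q(s)=Pe^{s\LL}\tilde q(0)$.

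By compactness, $\langle\mathcal K_1\tilde q_n,\tilde q_n\rangle_*\to\langle\mathcal K_1\tilde q,\tilde q\rangle_*$. Hence \eqref{energy} and Proposition \ref{decay} give
\[
\frac14\le\limsup_n\|\tilde q_n(s_1)\|_*^2\le e^{-\epsilon s_1/2}+C\int_0^{s_1}e^{-\epsilon(s_1-s)/2}e^{-2\delta_0s}\,ds,
\]
with $C$ independent of $s_1$. This is false for large $s_1$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{SecEnd}
By \eqref{law} and Proposition \ref{boot}, there are $\lambda_\infty,\mu_\infty>0$ with
\[
\lambda=\lambda_\infty e^{-\epsilon s}\big(1+O(e^{-\delta_1s})\big),\qquad\mu=\mu_\infty e^{-c\epsilon s}\big(1+O(e^{-\delta_1s})\big).
\]
Thus $T=\int_0^\infty\lambda\,ds$ is finite. With $\delta_a=\delta_1/\epsilon$ and some $\mu_*>0$,
\[
\lambda=\epsilon(T-t)\big(1+O((T-t)^{\delta_a})\big),\qquad\mu=\mu_*(T-t)^c\big(1+O((T-t)^{\delta_a})\big).
\]
Since $\Omega_a=\epsilon^{-1}Q(R+\cdot)$ and $y\Omega_a'\in H^1$, this proves \eqref{conv}. In particular $\|\omega(t)\|_{L^\infty}\to\infty$.

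Next, $\dot x=-\kappa u(x,t)+b_3\mu/\lambda$. The last term is bounded, and
\[
|u(x,t)|\le|x|^{1/2}\|\omega(t)\|\lesssim|x|^{1/2}(T-t)^{c/2-1}.
\]
The time factor is integrable, so $x(t)$ converges. Finally, \eqref{conv} gives, for fixed $y$,
\[
u\big(x(t)+\mu_*(T-t)^cy,t\big)-u(x(t),t)=\mu_*(T-t)^{c-1}\Big(\int_0^yH\Omega_a+o(1)\Big).
\]
Choose $y$ for which the integral is nonzero. Then the $C^\beta$ seminorm of $u(t)$ near $x_*$ is at least a constant times $(T-t)^{c-1-c\beta}$. This tends to infinity when $\beta>1-\frac1c$.\qed

\section{Appendix}
\subsection*{The linearized traveling wave}
The proof of the next lemma uses the complex variable method of \cite{CLM}.
\begin{lemma}\label{wave}
Let $\re\zeta\ge0$, and let $q=Q_0h\in L^2$ satisfy $\zeta h-h'=Hq$, or equivalently $\zeta q-q'=qHQ_0+Q_0Hq$. If $\zeta=0$, then $q$ is a linear combination of $Q_0'$ and $(zQ_0)'$. If $\zeta\ne0$ and $h(+\infty)=0$, then $q=0$.
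\end{lemma}
\begin{proof}
The functions $f_\pm=Hq\mp iq$ lie in the Hardy spaces of the upper and lower half-planes, respectively. The identity $H(qHQ_0+Q_0Hq)=Hq\,HQ_0-qQ_0$ gives $\zeta f_\pm-f_\pm'=2f_\pm/(z\pm i)$. Hence
\[
f_\pm=\frac{C_\pm e^{\zeta z}}{(z\pm i)^2},\qquad q=\frac{f_--f_+}{2i}.
\]
For $\zeta=0$ this is the claim. If $\re\zeta>0$, then $f_\pm\in L^2$ forces $C_\pm=0$. If $\zeta\ne0$ is imaginary, $e^{\zeta z}$ grows exponentially in one half-plane, so one of the constants vanishes. The condition $h(+\infty)=0$ gives $C_+=C_-$, so both vanish.
\end{proof}

\subsection*{Local existence}
\begin{lemma}\label{LWP}
For $\omega_0\in H^1(\RR)$, equation \eqref{OSW} has a unique solution in $C([0,t_0];H^1)$, where $t_0>0$ depends only on $a$ and on a bound for $\|\omega_0\|_{H^1}$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the flow of $au$, and let $j=\int_0^t(H\omega)\circ\Phi$. Then $\Phi(x)=\int_0^xe^{aj}$ and $\omega\circ\Phi=\omega_0e^j$. So \eqref{OSW} is equivalent to
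\[
\pd_tj=\mathcal C_\Phi\big(\omega_0e^{(1+a)j}\big),\qquad j|_{t=0}=0,\qquad\mathcal C_\Phi f(x)=\frac1\pi PV\!\int\frac{f(y)\,dy}{\Phi(x)-\Phi(y)} .
\]
The $x$-derivative of the right side is $e^{aj}\mathcal C_\Phi((\omega_0e^j)')$. By Calder\'on's theorem \cite{Cal}, the operator with kernel $(A(x)-A(y))^n/(x-y)^{n+1}$ has norm at most $C^{n+1}\|A'\|_{L^\infty}^n$ on $L^2$. Expanding with $A=\Phi-x$, we see that $\mathcal C_\Phi$ is a Lipschitz function of $\Phi'\in L^\infty$ near $\Phi'=1$, in operator norm. The equation for $j$ is therefore an ODE with Lipschitz right side on a small ball of $H^1$, and Picard's theorem applies.
\end{proof}

\end{document}
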